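# A short proof of the dichotomy for $sat(n,F)$ in the sparse regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The saturation number $sat(n,F)$ is the least number of edges in a maximal $F$-free graph on $n$ vertices. Truszczyński and Tuza stated that either $sat(n,F)/n$ tends to $1-1/r$ for some integer $r\ge 1$ or $sat(n,F)\ge n+o(n)$, and described when each outcome occurs. Calbet and Freschi found an error in the argument and gave a correct proof, which also yields an exact formula for large $n$ in the first case. We give a short, self-contained proof of their theorem. Their case analysis of minimum vertex covers is replaced by one greedy embedding into a clique with pendant or isolated vertices.

## 1 Introduction

Let $F$ be a graph with at least one edge. A graph $G$ is *$F$-saturated* if it contains no copy of $F$, but $G+e$ contains one for every new edge $e$. The *saturation number* $sat(n,F)$ is the least number of edges in such a graph on $n$ vertices. We are interested in its growth for fixed $F$. The survey [3] gives further background.

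Kászonyi and Tuza [4] proved the bound $sat(n,F)=O(n)$, and Tuza proposed the following strengthening (see [6]).

**Tuza's Conjecture.** *The sequence $sat(n,F)/n$ converges, whatever the graph $F$.*

The analogue for several forbidden graphs is false. Pikhurko [5] gave a counterexample with four graphs, and Chakraborti and Loh [2] gave one with three.

In the positive direction, Truszczyński and Tuza [6] stated that the conjecture holds whenever $\liminf sat(n,F)/n<1$, and identified the limit in that case. Calbet and Freschi [1] showed that the construction in [6] does not work, and proved a sharper statement with a new construction.

To state their result, write $G\cup H$ for a disjoint union, $kT$ for $k$ disjoint copies of $T$, and $|G|$ for the number of vertices of $G$. Call a tree $T$ *$F$-good* if every graph obtained by adding a new edge to $2T$ contains a component of $F$ that is not contained in $T$. The new edge may join the two copies or lie inside one of them. In the latter case, the condition says that $T+e$ contains such a component.

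**Theorem 1** (Theorem 3 in [1]). *Let $F$ be a graph with at least one edge.*

1. *Suppose there is an $F$-good tree, and let $r$ be the least order of such a tree. Then for each residue class $C$ modulo $r$ there is an integer $k_C$ such that, for all large $n\in C$,*
$$sat(n,F)=\frac{(r-1)n+k_C}{r}.$$
2. *If there is no $F$-good tree, then $sat(n,F)\ge n+o(n)$.*

**Remark 1.** The two conclusions exclude each other, and the first determines $r$. So Theorem 1 includes the "if and only if" characterisation given in [1].

Our purpose is to give a simpler proof of Theorem 1. The difficulty is to construct sparse $F$-saturated graphs in *every* residue class modulo $r$. The main construction in [1] avoids $F$ by having too small a vertex cover. Ours avoids $F$ by having too few non-leaves, which makes all the required embeddings of $F$ instances of one greedy procedure. The exact formula then follows from a monotonicity argument.

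We use no outside results. Numbering and comparisons refer to the arXiv version of [1]. That paper also has two theorems on families of forbidden graphs, which we neither use nor reprove.

Section 2 contains two easy lemmas on tree components. In Section 3 we prove Theorem 1 and compare our construction with the earlier ones.

## 2 Tree components

This section shows that sparse $F$-saturated graphs have many components isomorphic to an $F$-good tree. The ideas are taken from [1], where the general approach is credited to [6].

Call a tree $T$ *abundant* in a graph $G$ if at least $|F|+2$ components of $G$ are isomorphic to $T$. Let $F_T$ be the union of the components of $F$ that are not contained in $T$.

**Lemma 1.** *Let $T$ be abundant in $G$.*

1. *$G$ is $F$-saturated if and only if it is $F_T$-saturated.*
2. *If $G$ is $F$-saturated, then $T$ is $F$-good and $G\cup T$ is $F$-saturated.*

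*Proof.* Consider a graph with at least $|F|$ components isomorphic to $T$. Any copy of $F_T$ avoids these components, and each remaining component of $F$ can be placed in a different one of them. So such a graph contains $F$ if and only if it contains $F_T$. This applies to $G$ and to every $G+e$, proving part 1.

Now let $G$ be $F$-saturated, and hence $F_T$-saturated. Adding a new edge $e$ to the union of two components isomorphic to $T$ creates a copy of $F_T$ that uses $e$. The component of this copy containing $e$ lies in $2T+e$. Thus $T$ is $F$-good.

The graph $G\cup T$ is $F_T$-free, since a copy of $F_T$ would lie in $G$. Any new edge added to $G\cup T$ misses some component isomorphic to $T$. Deleting that component leaves a copy of $G$ with a new edge, which contains $F_T$. So $G\cup T$ is $F_T$-saturated, and therefore $F$-saturated by part 1. $\square$

**Lemma 2.** *For every integer $s\ge1$ there is a constant $c_s=c_s(F)$ with the following property. If $e(G)<(1-1/s)|G|-c_s$, then some tree with fewer than $s$ vertices is abundant in $G$.*

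*Proof.* Let $c_s$ be $|F|+1$ times the number of non-isomorphic trees with fewer than $s$ vertices. If none of these trees is abundant, then at most $|G|/s+c_s$ components of $G$ are trees. A tree has one edge fewer than it has vertices, and every other component has at least as many edges as vertices. Hence $e(G)\ge |G|-|G|/s-c_s$. $\square$

## 3 Sparse saturated graphs

The remaining ingredient for Theorem 1 is the following upper bound.

**Lemma 3.** *If $T$ is an $F$-good tree on $r$ vertices, then $sat(n,F)\le(1-1/r)n+O(1)$.*

We deduce the theorem before giving the construction.

*Proof of Theorem 1.* By Lemmas 1 and 2, if no $F$-good tree has fewer than $s$ vertices, then
$$sat(n,F)\ge(1-1/s)n-c_s\quad\text{for all } n. \tag{1}$$
If there is no $F$-good tree at all, then (1) holds for every $s$, which proves part 2.

For part 1, consider the integers $k(n)=r\cdot sat(n,F)-(r-1)n$. They are bounded below by (1) with $s=r$, and bounded above by Lemma 3.

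Let $n$ be large, and let $G$ be an $F$-saturated graph with $n$ vertices and $sat(n,F)$ edges. Lemma 3 gives
$$e(G)<\Big(1-\frac1{r+1}\Big)n-c_{r+1},$$
so by Lemma 2 some tree $T$ with $|T|\le r$ is abundant in $G$. By Lemma 1, $T$ is $F$-good, so $|T|=r$, and $G\cup T$ is $F$-saturated. Therefore $sat(n+r,F)\le sat(n,F)+r-1$, that is, $k(n+r)\le k(n)$.

Along each residue class $C$ modulo $r$, the integers $k(n)$ are thus bounded and eventually non-increasing. So they are eventually equal to a constant $k_C$. $\square$

All the constructions for Lemma 3 start from many copies of $T$ together with a bounded graph $H$ that adjusts the number of vertices modulo $r$. In [6], $H$ is a disjoint union of cliques. Example 1 in [1] shows that such graphs cannot always supply every residue class.

When $F$ has a star component, Calbet and Freschi start from $K_{|F|-1}$ and some isolated vertices, and bound the number of edges added during saturation. We keep this construction, which is the case $d=0$ below. For all other $F$, they start from a clique one vertex smaller than a minimum vertex cover of $F$, completely joined to a large independent set. They then check four types of missing edge. Two of these types split into subcases, with separate embeddings that depend on how a minimum cover of a component of $F$ sits inside $2T+e$.

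For these graphs $F$ we make two changes. First, we use a clique with pendant vertices, so covers play no role. Second, we allow the pendant vertices to acquire neighbours in the copies of $T$, and only bound how many. The same argument then works whether or not $F$ has a star component. The device of joining two copies of $T$ at corresponding vertices, in Claim 2(b), comes from [1].

*Proof of Lemma 3.* It suffices to find, for every large $n$, an $F_T$-saturated graph on $n$ vertices of the form $G'\cup\ell T$ with $|G'|=O(1)$. Such a graph has $(1-1/r)n+O(1)$ edges, and it is $F$-saturated by Lemma 1.

The tree $T$ is also $F_T$-good, so in finding this graph we may replace $F$ by $F_T$ and assume that no component of $F$ is contained in $T$. In particular, $F$ has no isolated vertices. Moreover, some component of $F$ is a tree, because joining two copies of $T$ by an edge produces a tree.

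Put $d=0$ if some component of $F$ is a star $K_{1,t}$ with $t\ge1$, and $d=1$ otherwise. Call a vertex of $F$ *heavy* if its degree exceeds $d$, and let $h$ be the number of heavy vertices. Then
$$\text{every component of $F$ has an edge with two heavy ends.} \tag{2}$$
Indeed, if $d=0$ then all vertices are heavy. If $d=1$, then a component in which every edge contains a leaf would be a star. It follows that $h\ge2$, and that every vertex which is not heavy is a leaf with a heavy neighbour.

Let $H$ consist of a clique $A$ on $h-1$ vertices and an independent set $B$, where
$$|F|^2\le|B|<|F|^2+r\qquad\text{and}\qquad |A|+|B|\equiv n \pmod r .$$
Join each vertex of $B$ to exactly $d$ vertices of $A$. When $d=1$, do this so that every vertex of $A$ has at least $|F|$ neighbours in $B$.

Fewer than $h$ vertices of $H$ have degree exceeding $d$, so $H$ is $F$-free. As no component of $F$ is contained in $T$, the graph $H\cup kT$ with $k=(n-|H|)/r$ is also $F$-free. Add edges to it in any way until it becomes an $F$-saturated graph $G$. Let $U$ be the vertex set of $kT$.

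*Claim 1:* Let $X\subseteq V(F)$ contain $j$ heavy vertices. Suppose an embedding of $F[X]$ in $G$ sends into $A$ every vertex of $X$ that has a neighbour outside $X$. Then it uses at least $j$ vertices of $A$.

*Proof:* Otherwise at least $h-j$ vertices of $A$ are unused, and we send the $h-j$ heavy vertices outside $X$ to them.

If any vertices of $F$ remain, then $d=1$ and they are leaves. The neighbour of each has been sent into $A$: by hypothesis if it lies in $X$, and by the previous step if not. Since every vertex of $A$ has at least $|F|$ neighbours in $B$, we can embed these leaves greedily in $B$.

Every edge of $F$ outside $F[X]$ either contains one of these leaves or has both ends sent into the clique $A$. So $G$ contains $F$, a contradiction. $\blacksquare$

*Claim 2:* The following hold in $G$.

(a) No edge has been added inside $U$.

(b) No vertex of $A$ has a neighbour in $U$.

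(c) Every vertex of $B$ has fewer than $|F|$ neighbours in $U$.

*Proof:* We show that a failure of any of these gives an embedding that contradicts Claim 1.

(a) Since $T$ is $F$-good, an added edge inside $U$ gives a copy of a component of $F$ in $G[U]$. Take $X$ to be the vertex set of this component. It contains heavy vertices by (2), but the copy uses no vertex of $A$.

(b) Suppose $a\in A$ is adjacent to a vertex $y$ in one of the $k$ copies of $T$, say $T'$. Take disjoint copies $T_1,T_2$ of $T'$, and join the vertices $y_1,y_2$ that correspond to $y$. The resulting tree contains a component $K$ of $F$. Since $K$ is not contained in $T$, it uses the edge $y_1y_2$.

By (2), $K$ has an edge with two heavy ends. By symmetry, we may assume that this edge lies in $T_1$ or equals $y_1y_2$. Let $X=(V(K)\cap V(T_1))\cup\{y_2\}$, so that only $y_2$ can have a neighbour in $F$ outside $X$. Embed $F[X]$ by identifying $T_1$ with $T'$ and sending $y_2$ to $a$. Then $X$ has at least two heavy vertices, but only one vertex of $A$ is used.

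(c) Some tree component of $F$ has a heavy vertex $u$ with exactly $d$ neighbours that are not leaves. If $d=0$, take a centre of a star component. If $d=1$, take the second vertex of a longest path in a tree component; this path has at least four vertices because the component is not a star.

Let $X$ consist of $u$ and its neighbours. Then $F[X]$ is a star, and only a non-leaf neighbour of $u$ can have a neighbour outside $X$. Suppose $b\in B$ has at least $|F|$ neighbours in $U$. Send $u$ to $b$, and the leaves adjacent to $u$ to distinct neighbours of $b$ in $U$. If $d=1$, send the remaining neighbour of $u$ to a neighbour of $b$ in $A$. Then $X$ has at least $d+1$ heavy vertices, but only $d$ vertices of $A$ are used. $\blacksquare$

By Claim 2, all but at most $|B||F|$ of the $k$ copies of $T$ are still components of $G$. Hence $G=G'\cup\ell T$ with $|G'|\le|H|+r|B||F|=O(1)$, as required. $\square$

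## References

[1] A. Calbet and A. Freschi, The asymptotic behaviour of $sat(n,\mathcal F)$, *Electron. J. Combin.* 33(3) (2026), #P3.1; arXiv:2401.10847.

[2] D. Chakraborti and P.-S. Loh, Minimizing the numbers of cliques and cycles of fixed size in an $F$-saturated graph, *European J. Combin.* 90 (2020), 103185.

[3] B. L. Currie, J. R. Faudree, R. J. Faudree and J. R. Schmitt, A survey of minimum saturated graphs, *Electron. J. Combin.*, Dynamic Survey DS19, second edition (2021).

[4] L. Kászonyi and Zs. Tuza, Saturated graphs with minimal number of edges, *J. Graph Theory* 10 (1986), 203–210.

[5] O. Pikhurko, Results and open problems on minimum saturated hypergraphs, *Ars Combin.* 72 (2004), 111–127.

[6] M. Truszczyński and Zs. Tuza, Asymptotic results on saturated graphs, *Discrete Math.* 87 (1991), 309–314.
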